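\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}

\title{A short proof of Hirose's duality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 05A30, 39A13}
\keywords{duality, iterated $q$-integrals, bidiagonal matrices}
\begin{abstract}
Hirose's duality conjecture for iterated $q$-integrals on the projective line minus four points was recently proved by Seki with a ${}_4\phi_3$ connector.
We give a short, self-contained proof that needs no connector and no hypergeometric summation.
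We express the iterated $q$-integral through bidiagonal matrices and pass to the dual word by conjugating all of them by one triangular Toeplitz matrix.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{duality} of multiple zeta values (see \cite{Hoffman,Zagier}) comes from the substitution $t\mapsto1-t$ in their iterated integral expressions.
Other M\"obius transformations give dualities for iterated integrals with four punctures; see Hirose, Iwaki, Sato, and Tasaka~\cite{HIST} and \cite[Theorem~1]{Hirose}.
For $q$-multiple zeta values, dualities were obtained by Bradley~\cite{Bradley} and Zhao~\cite{Zhao}, and Yamamoto~\cite{Yamamoto} extended them to one-variable multiple $q$-polylogarithms.

Hirose~\cite{Hirose} conjectured an identity between finite sums that is a $q$-analogue of the duality with four generic punctures and specializes to Yamamoto's result.
He established several cases, and Seki~\cite{Seki} then proved the whole conjecture.
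We recall the statement, following the notation of \cite{Seki}.

Let $N\geq0$ be an integer, and let $K\coloneqq\bbQ(q,A,B,C)$ be the field of rational functions in four variables.
Put $D\coloneqq q^{-N}A$ and
\[
t_n\coloneqq Aq^{-n}\qquad(0\leq n\leq N),
\]
so that $t_0=A$ and $t_N=D$.
We consider words $w=u_1v_1\cdots u_kv_k$ whose letters $u_iv_i$ are taken from the six symbols $AB$, $AC$, $AD$, $BC$, $BD$, $CD$.
We write $w_{[i]}$ for the word formed by the first $i$ letters, and $w^{[i]}$ for the word formed by the letters from the $i$th on; both may be empty.
The number of occurrences of a letter $uv$ in $w$ is $\#_{uv}(w)$, and $\#_{\hat X}(w)$ counts the letters in which the symbol $X$ does not appear.
A word is \emph{admissible} if it is empty, or if its first letter does not contain $A$ and its last letter does not contain $D$.

\begin{definition}[Hirose~\cite{Hirose}]
Let $w=u_1v_1\cdots u_kv_k$ be admissible.
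Its \emph{iterated $q$-integral} is
\[
L_q(w)\coloneqq\sum_{0\leq n_1\leq\cdots\leq n_k\leq N}\ \prod_{i=1}^k\left(\frac{t_{n_i}}{t_{n_i}-u_i^{(i),w}}-\frac{t_{n_i}}{t_{n_i}-v_i^{(i),w}}\right)\in K,
\]
where the symbols $u_i$ and $v_i$ select two of the four quantities
\begin{align*}
A^{(i),w}&\coloneqq Aq^{\#_{\hat A}(w_{[i]})},&
B^{(i),w}&\coloneqq Bq^{\#_{\hat A}(w_{[i]})+\#_{AB}(w_{[i]})+\#_{CD}(w^{[i]})},\\
D^{(i),w}&\coloneqq Dq^{-\#_{\hat D}(w^{[i]})},&
C^{(i),w}&\coloneqq Cq^{\#_{\hat A}(w_{[i]})+\#_{AC}(w_{[i]})+\#_{BD}(w^{[i]})}.
\end{align*}
For the empty word the value is $1$.
\end{definition}

The \emph{dual} $\tau(w)$ is obtained by reading $w$ backwards and making the exchanges $AB\leftrightarrow CD$ and $AC\leftrightarrow BD$; the letters $AD$ and $BC$ are kept.
The dual of an admissible word is admissible.

\begin{theorem}[Conjectured by Hirose~\cite{Hirose}, first proved by Seki~\cite{Seki}]\label{thm:main}
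If $w$ is an admissible word, then $L_q(w)=L_q(\tau(w))$.
\end{theorem}

Seki's proof, the only earlier one known to us, uses the connected sum method of Seki and Yamamoto~\cite{SekiYamamoto}.
The letters are moved one at a time across a ${}_4\phi_3$ connector that depends on the words on both sides.
The transport relations rest on a $q$-WZ relation and on three identities for ratios of $q$-shifted factorials, each of which has to be checked for four of the six letters.

Our proof treats the whole word at once.
To each of the $k+1$ places where $w$ can be cut, we attach a quadruple $(a,b,c,d)$ and a bidiagonal matrix
\[
H=(1-T)\Lambda+ad(1-\theta T)\Lambda^{-1}-(a+d)+(b+c)T,\qquad\theta=\frac{bc}{ad},
\]
where $\Lambda=\operatorname{diag}(t_0,\ldots,t_N)$ and $T$ is the shift matrix.
Call these matrices $H_0,\ldots,H_k$.
Up to an explicit scalar, $L_q(w)$ equals $\ell H_1^{-1}\cdots H_{k-1}^{-1}r$, where $\ell$ and $r$ are null vectors of $H_0$ and $H_k$ (Proposition~\ref{prop:expression}).
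The main point is that $\theta$ does not depend on the cut.
Because of this, a single polynomial $E$ in $T$ conjugates all the $H_i$ into the matrices of $\tau(w)$, up to scalars and reflection in the antidiagonal.
This takes two lines to verify, and the letters play no part in it (Proposition~\ref{prop:intertwine}).
The scalars then cancel by telescoping (Lemma~\ref{lem:scalar}).

We use no result from the literature, but several ideas come from it.
The quadruples and their behavior under $\tau$ appear, in terms of exponents, in Hirose's letter-by-letter treatment of the case $N=0$ \cite[Section~4.4]{Hirose}.
Reflection in the antidiagonal is the matrix form of the substitution $t\mapsto t_0t_N/t$, with which he settled the specialization $q\theta=1$ \cite[Section~4.1]{Hirose}; there our $E$ becomes the identity.
We found $E$ by splitting Seki's product formula for the first difference of his connector \cite[Lemma~2.2]{Seki} into a function of $n$, a function of $m$, and a function of $n+m$.
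His observation that the three ratio identities have the same form for all letters suggested the matrices $H$.
Finally, $E$ is a finite version of a fractional $q$-integral (see Al-Salam~\cite{AlSalam}), and combining such an operator with diagonal gauge transformations is familiar from the $q$-middle convolution of Sakai and Yamaguchi~\cite{SakaiYamaguchi}.

\section{The intertwiner}
Matrices and vectors have entries in $K$ and are indexed by $0,1,\ldots,N$.
Scalars are identified with scalar matrices.
Let $\Lambda\coloneqq\operatorname{diag}(t_0,\ldots,t_N)$, and let $T$ have entry $1$ in the positions $(n-1,n)$ and $0$ elsewhere.
Then $T$ is nilpotent, and $t_{n-1}=qt_n$ gives $\Lambda T=qT\Lambda$.
Hence
\begin{equation}\label{eq:commute}
\Lambda f(T)=f(qT)\Lambda,\qquad f(T)\Lambda^{-1}=\Lambda^{-1}f(qT)\qquad(f\in K[[x]]).
\end{equation}
For a matrix or vector $X$, let $X^\dagger$ be its transpose with the indices reversed by $n\mapsto N-n$.
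This operation reverses products and fixes scalars.
Since $t_nt_{N-n}=t_0t_N$, we have
\begin{equation}\label{eq:dagger}
T^\dagger=T,\qquad\Lambda^\dagger=t_0t_N\Lambda^{-1}.
\end{equation}

A \emph{state} is a quadruple $s=(a,b,c,d)\in(K^\times)^4$; scalars act on states coordinatewise.
Put
\[
\theta(s)\coloneqq\frac{bc}{ad},\qquad\lambda(s)\coloneqq\frac{t_0t_N}{ad},\qquad P_s(t)\coloneqq\frac{(t-a)(t-d)}{t},\qquad Q_s(t)\coloneqq\frac{(t-b)(t-c)}{t},
\]
and
\[
H(s)\coloneqq P_s(\Lambda)-TQ_s(\Lambda).
\]
Thus $H(s)$ is upper bidiagonal, with $P_s(t_n)$ in position $(n,n)$ and $-Q_s(t_n)$ in position $(n-1,n)$.

\begin{definition}[The intertwiner]
For $\theta\in K^\times$, put $E_\theta\coloneqq e(T)$, where
\[
e(x)\coloneqq\sum_{j\geq0}e_jx^j,\qquad e_0\coloneqq1,\qquad e_j\coloneqq\frac{q\theta-q^{j-1}}{1-q^j}\,e_{j-1}\quad(j\geq1).
\]
\end{definition}
The matrix $E_\theta$ is upper triangular with all diagonal entries equal to $1$.
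The recursion for $e_j$ is the coefficientwise form of
\begin{equation}\label{eq:e}
(1-x)e(qx)=(1-q\theta x)e(x).
\end{equation}

\begin{proposition}[The intertwining relation]\label{prop:intertwine}
Let $s$ be a state, and write $\theta=\theta(s)$, $\lambda=\lambda(s)$, $E=E_\theta$.
Then
\[
H(\lambda s)^\dagger=\lambda E^{-1}H(s)E.
\]
\end{proposition}
\begin{proof}
Expanding $P_s$ and $Q_s$ gives the first of the following formulas.
The second follows from the first, applied to $\lambda s$, by \eqref{eq:dagger} and $t_0t_N=\lambda ad$:
\begin{align*}
H(s)&=(1-T)\Lambda+ad\,(1-\theta T)\Lambda^{-1}-(a+d)+(b+c)T,\\
\lambda^{-1}H(\lambda s)^\dagger&=\Lambda(1-\theta T)+ad\,\Lambda^{-1}(1-T)-(a+d)+(b+c)T.
\end{align*}
The last two terms commute with $E$.
For the first two, \eqref{eq:commute} and \eqref{eq:e} give
\begin{align*}
(1-T)\Lambda E&=(1-T)e(qT)\Lambda=E(1-q\theta T)\Lambda=E\Lambda(1-\theta T),\\
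(1-\theta T)\Lambda^{-1}E&=\Lambda^{-1}(1-q\theta T)E=\Lambda^{-1}e(qT)(1-T)=E\Lambda^{-1}(1-T).\qedhere
\end{align*}
\end{proof}

\section{The matrix product}
Throughout this section, $w=u_1v_1\cdots u_kv_k$ is an admissible word with $k\geq1$.
For $0\leq i\leq k$, cut $w$ into $x=w_{[i]}$ and $y=w^{[i+1]}$, and define the state $s_i=(a_i,b_i,c_i,d_i)$ by
\begin{align*}
a_i&\coloneqq Aq^{\#_{\hat A}(x)},&
b_i&\coloneqq Bq^{\#_{\hat A}(x)+\#_{AB}(x)+\#_{CD}(y)},\\
d_i&\coloneqq Dq^{-\#_{\hat D}(y)},&
c_i&\coloneqq Cq^{\#_{\hat A}(x)+\#_{AC}(x)+\#_{BD}(y)}.
\end{align*}
Put $H_i\coloneqq H(s_i)$ and $\lambda_i\coloneqq\lambda(s_i)$.
A prime marks the corresponding object for $\tau(w)$.
We denote the four coordinates of a state $s$ also by $A(s),B(s),C(s),D(s)$, and for a letter $uv$ we put $\delta_{uv}(s)\coloneqq u(s)-v(s)$.
For instance, $\delta_{BD}(a,b,c,d)=b-d$.

\begin{lemma}[The states of a word]\label{lem:states}
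The following hold.
\begin{enumerate}
\item For $1\leq i\leq k$, we have $u_i^{(i),w}=u_i(s_i)$ and $v_i^{(i),w}=v_i(s_i)$.
\item In passing from $s_{i-1}$ to $s_i$, the coordinate $b$ (resp.\ $c$) is multiplied by $q$ if $u_iv_i$ contains $B$ (resp.\ $C$), the coordinate $a$ (resp.\ $d$) is multiplied by $q$ if $u_iv_i$ does not contain $A$ (resp.\ $D$), and nothing else changes.
In particular, $\theta(s_i)$ does not depend on $i$.
\item We have $a_0=t_0$ and $d_k=t_N$.
No other coordinate of $s_0,\ldots,s_k$ lies in $\{t_0,\ldots,t_N\}$, and $a_i\neq d_i$ for every $i$.
\item For $0\leq i\leq k$, we have $s'_{k-i}=\lambda_is_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The definitions of $X^{(i),w}$ and $X(s_i)$ differ only in the use of $w^{[i]}$ or $w^{[i+1]}$.
The $i$th letter does not contribute to the count in question when it contains $X$.

(2) The rules for $a$ and $d$ are immediate.
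The exponent in $b$ increases by $(\#_{\hat A}+\#_{AB}-\#_{CD})(u_iv_i)$, which is $1$ for $AB$, $BC$, $BD$ and $0$ otherwise.
The rule for $c$ follows by exchanging $B$ and $C$.
A letter contains as many of $B,C$ as it omits of $A,D$, so $bc/(ad)$ is unchanged.

(3) We have $a_i=t_0q^{m}$ and $d_i=t_Nq^{-n}$ with $m,n\geq0$.
By admissibility, $m=0$ exactly when $i=0$, and $n=0$ exactly when $i=k$.
Moreover, $b_i,c_i\notin Aq^{\bbZ}$.

(4) Cutting $\tau(w)$ after $k-i$ letters replaces $(x,y)$ by $(\tau(y),\tau(x))$, and $\tau$ exchanges the counts $\#_{\hat A}\leftrightarrow\#_{\hat D}$, $\#_{AB}\leftrightarrow\#_{CD}$, $\#_{AC}\leftrightarrow\#_{BD}$.
Hence $a'_{k-i}=t_0t_N/d_i=\lambda_ia_i$ and $d'_{k-i}=t_0t_N/a_i=\lambda_id_i$, while the ratios $b/a$ and $c/a$ are the same for $s'_{k-i}$ and $s_i$.
\end{proof}

By Lemma~\ref{lem:states}~(3), the only diagonal entries of $H_0,\ldots,H_k$ that vanish are the $(0,0)$ entry of $H_0$ and the $(N,N)$ entry of $H_k$.
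Since these matrices are upper triangular, $H_1,\ldots,H_{k-1}$ are invertible, and there are a unique row vector $\ell$ and a unique column vector $r$ such that
\[
\ell H_0=0,\quad\ell_0=1,\qquad H_kr=0,\quad r_N=1.
\]

\begin{definition}[The matrix product]
We put $M(w)\coloneqq\ell H_1^{-1}\cdots H_{k-1}^{-1}r\in K$.
For $k=1$, this means $\ell r$.
\end{definition}

\begin{proposition}[Duality of the matrix product]\label{prop:M}
We have $M(w)=\lambda_1\cdots\lambda_{k-1}M(\tau(w))$.
\end{proposition}
\begin{proof}
Let $E=E_\theta$, where $\theta$ is the common value of the $\theta(s_i)$.
Proposition~\ref{prop:intertwine} and Lemma~\ref{lem:states}~(4) give
\[
(H'_{k-i})^\dagger=\lambda_iE^{-1}H_iE\qquad(0\leq i\leq k).
\]
Applying $\dagger$ to $H'_kr'=0$ and $\ell'H'_0=0$, we get $(r')^\dagger E^{-1}H_0=0$ and $H_kE(\ell')^\dagger=0$.
As $E$ is upper triangular with diagonal entries $1$, the $0$th entry of $(r')^\dagger E^{-1}$ and the $N$th entry of $E(\ell')^\dagger$ are both $1$.
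By uniqueness, $(r')^\dagger=\ell E$ and $(\ell')^\dagger=E^{-1}r$.
Applying $\dagger$ to the product that defines the scalar $M(\tau(w))$, we obtain
\[
M(\tau(w))=\ell E\cdot(\lambda_1E^{-1}H_1E)^{-1}\cdots(\lambda_{k-1}E^{-1}H_{k-1}E)^{-1}\cdot E^{-1}r=\frac{M(w)}{\lambda_1\cdots\lambda_{k-1}}.\qedhere
\]
\end{proof}

To compare $M(w)$ with $L_q(w)$, we need an algebraic substitute for the infinite product $\prod_{j\geq1}(1-q^jz)$.
Fix a function $g\colon K^\times\to K^\times$ such that $g(1)=g(q^{-1})=1$ and
\begin{equation}\label{eq:g}
g(z/q)=(1-z)g(z)\qquad(z\neq1).
\end{equation}
Such a function exists.
On $q^{\bbZ}$, use \eqref{eq:g} to move upwards from $1$ and downwards from $q^{-1}$.
On any other coset of $q^{\bbZ}$, assign the value $1$ to one point and use \eqref{eq:g} in both directions.

For a state $s=(a,b,c,d)$ and $t\in K^\times$, define the nonzero quantities
\[
F_s(t)\coloneqq\frac{g(b/t)\,g(c/t)}{t\,g(a/(qt))\,g(d/(qt))},\qquad G_s(t)\coloneqq\frac{g(b/t)\,g(c/t)}{g(a/t)\,g(d/t)}.
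\]
By \eqref{eq:g},
\begin{equation}\label{eq:FG}
P_s(t)F_s(t)=G_s(t)\quad(t\neq a,d),\qquad Q_s(t)F_s(t)=G_s(qt)\quad(t\neq b,c).
\end{equation}
We also need the two values
\[
\varphi(s)\coloneqq F_s(d)=\frac{g(b/d)\,g(c/d)}{d\,g(a/(qd))},\qquad\psi(s)\coloneqq G_s(a)=\frac{g(b/a)\,g(c/a)}{g(d/a)}.
\]

\begin{proposition}[The matrix expression]\label{prop:expression}
We have $L_q(w)=\kappa(w)M(w)$, where
\[
\kappa(w)\coloneqq\frac{\varphi(s_k)}{\psi(s_0)}\prod_{i=1}^k\delta_{u_iv_i}(s_i).
\]
\end{proposition}
\begin{proof}
We abbreviate the subscript $s_i$ to $i$.
For $0<i<k$, \eqref{eq:FG} and Lemma~\ref{lem:states}~(3) give
\[
H_iF_i(\Lambda)=G_i(\Lambda)-TG_i(q\Lambda)=G_i(\Lambda)(1-T),
\]
where functions are applied to diagonal matrices entry by entry along the diagonal.
Hence $H_i^{-1}=F_i(\Lambda)(1-T)^{-1}G_i(\Lambda)^{-1}$.
Its $(m,n)$ entry is $F_i(t_m)/G_i(t_n)$ for $m\leq n$ and $0$ otherwise.
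For $1\leq n\leq N$, \eqref{eq:FG} and Lemma~\ref{lem:states}~(3) also give
\[
\frac{P_0(t_n)}{G_0(t_n)}=\frac{1}{F_0(t_n)}=\frac{Q_0(t_n)}{G_0(t_{n-1})},\qquad P_k(t_{n-1})F_k(t_{n-1})=G_k(t_{n-1})=Q_k(t_n)F_k(t_n).
\]
Since column $0$ of $H_0$ and row $N$ of $H_k$ vanish, it follows that
\[
\ell_n=\frac{G_0(t_0)}{G_0(t_n)}=\frac{\psi(s_0)}{G_0(t_n)},\qquad r_n=\frac{F_k(t_n)}{F_k(t_N)}=\frac{F_k(t_n)}{\varphi(s_k)}.
\]
Multiplying out the matrix product, we obtain
\begin{equation}\label{eq:M}
M(w)=\frac{\psi(s_0)}{\varphi(s_k)}\sum_{0\leq n_1\leq\cdots\leq n_k\leq N}\ \prod_{i=1}^k\frac{F_i(t_{n_i})}{G_{i-1}(t_{n_i})}.
\end{equation}

Now let $1\leq i\leq k$ and $t\in\{t_0,\ldots,t_N\}$.
By definition,
\[
\frac{F_i(t)}{G_{i-1}(t)}=\frac1t\cdot\frac{g(a_{i-1}/t)}{g(a_i/(qt))}\cdot\frac{g(b_i/t)}{g(b_{i-1}/t)}\cdot\frac{g(c_i/t)}{g(c_{i-1}/t)}\cdot\frac{g(d_{i-1}/t)}{g(d_i/(qt))}.
\]
Consider the fraction belonging to $X\in\{A,B,C,D\}$, and apply Lemma~\ref{lem:states}~(2).
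If $u_iv_i$ does not contain $X$, the fraction is $1$.
If it does, the fraction is $g(z)/g(z/q)=1/(1-z)$ with $z=X(s_i)/t$.
Here $z\neq1$ by Lemma~\ref{lem:states}~(3), because $i\geq1$ and the last letter does not contain $D$.
By Lemma~\ref{lem:states}~(1), therefore,
\[
\delta_{u_iv_i}(s_i)\,\frac{F_i(t)}{G_{i-1}(t)}=\frac{t\,\bigl(u_i(s_i)-v_i(s_i)\bigr)}{\bigl(t-u_i(s_i)\bigr)\bigl(t-v_i(s_i)\bigr)}=\frac{t}{t-u_i^{(i),w}}-\frac{t}{t-v_i^{(i),w}}.
\]
Multiplying \eqref{eq:M} by $\kappa(w)$ thus gives $L_q(w)$.
\end{proof}

\begin{lemma}[The scalar factor]\label{lem:scalar}
We have $\kappa(\tau(w))=\lambda_1\cdots\lambda_{k-1}\kappa(w)$.
\end{lemma}
\begin{proof}
Under scaling of a state, $\delta_{uv}$, $\varphi$, $\psi$ are homogeneous of degrees $1$, $-1$, $0$, respectively.
The $(k+1-i)$th letter of $\tau(w)$ is $\tau(u_iv_i)$, so Lemma~\ref{lem:states}~(4) gives
\[
\kappa(\tau(w))=\frac{\varphi(\lambda_0s_0)}{\psi(\lambda_ks_k)}\prod_{i=1}^k\delta_{\tau(u_iv_i)}(\lambda_{i-1}s_{i-1})=\lambda_1\cdots\lambda_{k-1}\,\frac{\varphi(s_0)}{\psi(s_k)}\prod_{i=1}^k\delta_{\tau(u_iv_i)}(s_{i-1}).
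\]
Put $W_{uv}(s)\coloneqq\delta_{uv}(s)\varphi(s)\psi(s)$, which is invariant under scaling.
It is enough to prove
\begin{equation}\label{eq:balance}
W_{u_iv_i}(s_i)=W_{\tau(u_iv_i)}(s_{i-1})\qquad(1\leq i\leq k),
\end{equation}
since the lemma follows by multiplying these equations and cancelling $\varphi(s_i)\psi(s_i)$ for $0<i<k$.

The letters $AD$ and $BC$ are fixed by $\tau$ and give $s_i=s_{i-1}$ and $s_i=qs_{i-1}$, respectively.
So \eqref{eq:balance} holds for them.

Next, let $s=(a,b,c,d)$ and $s^+=(a,qb,c,qd)$, and assume $a\neq qd$, $a\neq qb$, $c\neq d$.
By \eqref{eq:g},
\[
\frac{\varphi(s^+)}{\varphi(s)}=\frac{1-c/d}{q\,(1-a/(qd))}=\frac{c-d}{a-qd},\qquad\frac{\psi(s^+)}{\psi(s)}=\frac{1-qd/a}{1-qb/a}=\frac{a-qd}{a-qb},
\]
and hence $W_{AB}(s^+)=W_{CD}(s)$.
By Lemma~\ref{lem:states}~(2), we may take $(s,s^+)=(s_{i-1},s_i)$ if $u_iv_i=AB$, and $(s,s^+)=(s_i,qs_{i-1})$ if $u_iv_i=CD$.
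In both cases $a\neq qd$ by Lemma~\ref{lem:states}~(3), and the other two assumptions hold because $a,d\in Aq^{\bbZ}$ and $b,c\notin Aq^{\bbZ}$.
This proves \eqref{eq:balance} for $AB$ and $CD$.
Since $\varphi$ and $\psi$ are symmetric in $b$ and $c$, exchanging these coordinates proves it for $AC$ and $BD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The empty word is its own dual.
For nonempty $w$, Proposition~\ref{prop:expression}, Lemma~\ref{lem:scalar}, and Proposition~\ref{prop:M} give
\[
L_q(\tau(w))=\kappa(\tau(w))M(\tau(w))=\kappa(w)\,\lambda_1\cdots\lambda_{k-1}M(\tau(w))=\kappa(w)M(w)=L_q(w).\qedhere
\]
\end{proof}

\subsection*{Use of AI}
The argument and the text were produced by Claude, an AI model.
No step relies on a computer calculation.

\end{document}
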